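\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Der}{{\rm D}}
\newcommand{\La}{{\mathcal L}}
\newcommand{\Oa}{{\mathcal O}}
\newcommand{\Ta}{{\mathcal T}}
\newcommand{\Ua}{{\mathcal U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sph}{Sph}

\newtheorem*{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
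\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Galois Conjugation and Mirror Symmetry in Toric Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Homological mirror symmetry produces automorphisms of the derived
category of a Calabi--Yau variety from loops in the moduli space of its
mirror, and more generally from symplectomorphisms of the mirror. We show
that for toric Calabi--Yau varieties these do not generate the group of
all automorphisms, even after finitely many elements are added.

On every toric Calabi--Yau variety of dimension at least five whose
polytope is large enough, every number field is the field of moduli of a
spherical object. Monodromy transformations commute with Galois
conjugation, and the twists along these objects do not, unless the field
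is $\QQ$. In particular, the group of automorphisms of the derived
category acts on spherical objects through a group that is not finitely
generated. We obtain the same conclusion for a family of compact
Calabi--Yau hypersurfaces in toric varieties in each large dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Kontsevich's homological mirror symmetry conjecture \cite{Kont} compares
the bounded derived category of coherent sheaves $\Der(X)$ of a
Calabi--Yau variety $X$ with the Fukaya category of its mirror. One of its
first applications was to predict automorphisms of $\Der(X)$. A loop in
the moduli space of complex structures of the mirror gives a
symplectomorphism, which acts on the Fukaya category, and should therefore
correspond to a Fourier--Mukai functor. The spherical twists of Seidel and
Thomas \cite{ST} were found in this way. Horja \cite{Horja} constructed
kernels for the phase transitions of Calabi--Yau complete intersections in
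toric varieties, and matched their action on cohomology with the monodromy
of Gelfand--Kapranov--Zelevinsky systems. He recorded Kontsevich's
conjecture that the automorphisms of $\Der(X)$ and the symplectomorphisms
of the mirror act in the same way on cohomology. He also asked whether a
similar identification holds in local mirror symmetry \cite{CKYZ}, where
$X$ is itself a non-compact toric variety.

Most later work in the toric case goes from loops to functors. The phases
of a toric Calabi--Yau variety are derived equivalent \cite{Kaw}, and the
equivalences are compatible with analytic continuation \cite{BH}. An
action of the whole fundamental group was constructed for quasi-symmetric
weights by Halpern-Leistner and Sam \cite{HLS}, and on toric boundary
divisors by \v{S}penko and Van den Bergh \cite{SVdB}. Barbieri, Hanlon and
Hicks \cite{BHH} proposed to replace the moduli space by a space of
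Legendrian stops. Our subject is the opposite direction, at the level of
categories.

\begin{question}
Let $X$ be a toric Calabi--Yau variety, or a Calabi--Yau hypersurface in a
toric variety. Up to the shift, connected groups of automorphisms of $X$,
and finitely many further generators, does every automorphism of $\Der(X)$
come from monodromy, or at least from a symplectomorphism of the mirror?
\end{question}

The computations known in low dimension point to a positive answer. This
is so for the resolutions of $A_n$ surface singularities \cite{IU},
\cite{IUU}, for the resolved conifold \cite{KS}, for the automorphisms of
local $\PP^2$ that preserve a distinguished component of the space of
stability conditions \cite{BM}, and for K3 surfaces of Picard rank one
\cite{BB}.

The main result of this work is that the answer is negative for all large
toric Calabi--Yau varieties of dimension at least five. Such a variety $X$
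is defined over $\QQ$, so the automorphisms of the field $\CC$ permute the
objects of $\Der(X)$. Line bundles, the kernels of \cite{Horja} and the
wall crossing equivalences are defined over $\QQ$. So is any functor
obtained by counting holomorphic discs in the mirror. All these functors
commute with conjugation. Theorem \ref{thm:local} provides an integer $k$
with the following property. If $\dim X=n\geq 5$ and the polytope of $X$
contains the $k$-th multiple of a unimodular $(n-1)$-simplex, then
\emph{every} number field is the field of moduli of a spherical object on
the one variety $X$. It follows that the group of automorphisms of
$\Der(X)$ is not generated by the automorphisms that commute with
conjugation together with finitely many others. On the mirror side, there
are spherical objects of the Fukaya category that are not Lagrangian
spheres, and the twists along them are not induced by symplectomorphisms.
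The first irrational example that we find lives on the crepant resolutions
of the hypersurface $y_1y_2y_3y_4y_5=w^9$. Theorem \ref{thm:compact} is
the corresponding statement for compact hypersurfaces of the kind used in
Batyrev's mirror construction \cite{Bat}.

These theorems do not settle the comparison of the two groups completely.
They refute the identification on derived categories, but say nothing
about its weaker form on cohomology, because conjugation is not detected
by the $K$-theory of a toric variety. The method does not reach toric
threefolds or fourfolds. We also do not know whether every automorphism
defined over $\QQ$ is accounted for by monodromy.

The proof is a universality argument. The encoding of equations by
incidences goes back to von Staudt, and its version for matrices to von
Neumann \cite{vN}. It is the basis of Mn\"ev's theorem \cite{Mnev} and of
Vakil's ``Murphy's law'' \cite{Vakil}, which Payne \cite{Payne} extended
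to moduli of toric vector bundles. Easton and Vakil \cite{EV} used it to
obtain a faithful Galois action on the components of the moduli space of
surfaces, in analogy with Belyi's theorem. Three further points are needed
here. A spherical object has no obstructions, so the incidences have to be
imposed transversally. All number fields have to appear on one variety, so
only the dimensions of the subspaces may depend on the field, and not the
incidence graph. Finally, the dimension of $X$ has to be small. For this
we use the fact that the poset of vertices and edges of a bipartite graph
embeds in $\ZZ^4$ (see \cite{Trotter} for the dimension theory of posets).
The passage from exceptional to spherical objects is the one of \cite{ST}.
Twists that are not symplectomorphisms are also known to arise from local
systems on Lagrangian spherical space forms, see Mak and Wu \cite{MW}. The
fields of moduli of such local systems are abelian extensions of $\QQ$.

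Section \ref{sec:toric} recalls the toric background and reduces the
statements about groups to the construction of spherical objects. In
section \ref{sec:linear} we write down one system of matrix equations with
rigid solutions over all number fields, and convert its solutions into
exceptional representations of a fixed subposet of $\ZZ^4$. The main
theorems are proved in section \ref{sec:main}.

\section{Toric Calabi--Yau Varieties and Conjugation}
\label{sec:toric}

\subsection{Polytopes and Phases}

Let $P\subset\RR^{n-1}$ be a lattice polytope of dimension $n-1$, and let
$\Ta$ be a regular triangulation of $P$ with vertices in $\ZZ^{n-1}$. The
cones over the simplices of $\Ta\times\{1\}$ form a simplicial fan in
$\RR^n$. This fan defines a smooth toric Deligne--Mumford stack $X_\Ta$
with trivial canonical bundle \cite{BCS}. We call it a {\bf phase} of $P$.
It is a variety when $\Ta$ is unimodular, and it is always defined over
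$\QQ$.

Any two regular triangulations are joined by a path along the edges of the
secondary polytope of $P\cap\ZZ^{n-1}$ \cite{GKZ}. We use the following
result (theorem 4.2 in \cite{Kaw}, see also \cite{BH}).

\begin{proposition}\label{prop:phases}
If $\Ta$ and $\Ta'$ are joined by an edge of the secondary polytope, then
pull-back and push-forward through a common toric weighted blow-up give an
equivalence $\Der(X_\Ta)\cong\Der(X_{\Ta'})$. In particular, any two
phases of $P$ are related by an equivalence whose kernel is defined over
$\QQ$.
\end{proposition}

Let $\Delta$ be the convex hull of the origin and the standard basis of
$\ZZ^{n-1}$. We say that $P$ is {\bf $k$-large} if it contains the image
of $k\Delta$ under an affine automorphism of $\ZZ^{n-1}$. All high
multiples of a given polytope are $k$-large. By the generalized flatness
theorem \cite{AHN}, so is every polytope whose lattice width exceeds a
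constant depending on $n$ and $k$.

Let $G_k\subset{\rm SL}_n(\CC)$ be the group of diagonal matrices whose
entries are $k$-th roots of unity, and put $\kappa=(1,\ldots,1)$. The
group of characters of $G_k$ is $\ZZ^n/M$, where
\begin{equation}\label{eq:M}
M=k\ZZ^n+\ZZ\kappa .
\end{equation}

\begin{lemma}\label{lemma:chart}
If $P$ is $k$-large, then some phase of $P$ contains $[\CC^n/G_k]$ as an
open toric substack.
\end{lemma}

\begin{proof}
We may assume that $k\Delta\subset P$. Give height zero to the vertices of
$k\Delta$, and generic positive heights to the other lattice points of
$P$. The resulting regular triangulation contains the simplex $k\Delta$.
In the basis of $\RR^n$ formed by the vertices of $k\Delta\times\{1\}$,
the lattice $\ZZ^n$ consists of the vectors in $\frac1k\ZZ^n$ whose
coordinates have an integral sum. The chart of this simplex is therefore
$[\CC^n/G_k]$.
\end{proof}

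\subsection{Spherical Objects and Fields of Moduli}

In this subsection $X$ is a phase of a polytope, or a smooth complex
projective variety with trivial canonical bundle. We assume that
$n=\dim X\geq2$, and we fix a model of $X$ over a finitely generated field
$F\subset\CC$. For a phase we take the toric model over $F=\QQ$.

We write $\Aut\Der(X)$ for the group of Fourier--Mukai automorphisms whose
kernels lie in $\Der(X\times X)$ and have support proper over both
factors. An object $E\in\Der(X)$ with proper support is {\bf spherical} if
\begin{equation}
\RHom(E,E)\cong\CC\oplus\CC[-n].
\end{equation}
It defines a twist $T_E\in\Aut\Der(X)$ (see \cite{ST}, and \cite{AL} for a
setting that includes stacks). For each object $E'$ there is a
distinguished triangle
\begin{equation}\label{eq:twist}
\RHom(E,E')\otimes E\to E'\to T_E(E')\to\RHom(E,E')\otimes E[1],
\end{equation}
and $T_E(E)\cong E[1-n]$.

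Let $\Sph(X)$ be the set of isomorphism classes of spherical objects. Two
groups act on it. One is $\Aut\Der(X)$. The other is the group
$\Aut(\CC/F)$ of field automorphisms, whose action we write as
$E\mapsto\sigma E$. The {\bf field of moduli} of $E$ is the fixed field of
its stabilizer in $\Aut(\CC/F)$.

\begin{definition}\label{def:H}
The subgroup $H(X)\subset\Aut\Der(X)$ consists of the automorphisms whose
action on $\Sph(X)$ commutes with that of $\Aut(\CC/F)$.
\end{definition}

\begin{remark}\label{rem:H}
The group $H(X)$ contains every automorphism with a kernel defined over
$F$. This covers the shift, toric line bundles and the kernels of
\cite{Horja}. For a phase it also covers the symmetries of the fan, and
all compositions of toric wall crossing and window equivalences that begin
and end at $X$. Moreover, $H(X)$ contains every automorphism acting
trivially on $\Sph(X)$. A connected algebraic group of automorphisms of
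$X$ acts trivially, since spherical objects are rigid.
\end{remark}

\begin{lemma}\label{lemma:twist}
Let $E$ be spherical and let $\sigma\in\Aut(\CC/F)$. If $T_E$ and $\sigma$
commute as permutations of $\Sph(X)$, then $\sigma E\cong E$.
\end{lemma}

\begin{proof}
Put $E'=\sigma E$. By assumption,
$T_E(E')\cong\sigma(T_E(E))\cong E'[1-n]$. Since $\Hom(E',E'[1-n])=0$, the
second map in (\ref{eq:twist}) vanishes. Thus $E'$ is a direct summand of
a finite sum of shifts of $E$. As $\End(E)=\End(E')=\CC$, we get
$E'\cong E[j]$ for some $j$. The cohomology sheaves of $E$ and $\sigma E$
are non-zero in the same degrees, so $j=0$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Assume that for each algebraic integer $\theta\in\CC$ there is a spherical
object $E_\theta$ such that, for all $\sigma\in\Aut(\CC/F)$,
\begin{equation}\label{eq:moduli}
\sigma E_\theta\cong E_\theta\quad\hbox{if and only if}\quad
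\sigma(\theta)=\theta .
\end{equation}
Then $T_{E_\theta}\notin H(X)$ for $\theta\notin F$, and $\Aut\Der(X)$ is
not generated by $H(X)$ and a finite set. In particular, $H(X)$ has
infinite index, and the image of $\Aut\Der(X)$ in the permutation group of
$\Sph(X)$ is not finitely generated.
\end{proposition}

\begin{proof}
The first statement follows from lemma \ref{lemma:twist}. Consider
elements $\Phi_1,\ldots,\Phi_s$ of $\Aut\Der(X)$. Their kernels are
bounded complexes of coherent sheaves, so they are defined over a finitely
generated field $F'$ with $F\subset F'\subset\CC$. The group generated by
$H(X)$ and the $\Phi_i$ then commutes with $\Aut(\CC/F')$ on $\Sph(X)$.
The algebraic numbers in $F'$ form a finite extension of $\QQ$. We can
therefore choose an algebraic integer $\theta\notin F'$, and
$\sigma\in\Aut(\CC/F')$ with $\sigma(\theta)\neq\theta$. By lemma
\ref{lemma:twist}, the twist $T_{E_\theta}$ does not commute with
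$\sigma$, so it is not in this group. For the last statement, recall that
$H(X)$ contains the kernel of the action on $\Sph(X)$.
\end{proof}

\section{Matrix Equations and Configurations \\ of Subspaces}
\label{sec:linear}

All vector spaces in this section are complex and finite dimensional. An
automorphism $\sigma$ of $\CC$ acts on linear maps and on subspaces
through their coordinates.

\subsection{A Universal System of Equations}

A {\bf system} is a finite quiver together with a finite list of equations
$f_e=0$. Each $f_e$ is an integral linear combination of paths with a
common source and a common target, and paths of length zero are allowed.
Fix a vector space $H_v$ for each vertex $v$, and let $\Rep$ be the space
of representations of the quiver on these spaces. The equations define a
polynomial map
\begin{equation}
f=(f_e):\Rep\to\bigoplus_e\Hom(H_{{\rm source}(e)},H_{{\rm target}(e)}),
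\end{equation}
which is equivariant for $\prod_v\GL(H_v)$. A {\bf solution} is a choice
of the spaces $H_v$ and of a point $x\in f^{-1}(0)$.

\begin{definition}
A solution $x$ is {\bf exceptional} if the derivative of $f$ at $x$ is
surjective, the orbit of $x$ is open in $f^{-1}(0)$, and $\End(x)=\CC$.
\end{definition}

\begin{proposition}\label{prop:system}
There is a system which has, for each algebraic integer $\theta$, an
exceptional solution $x_\theta$ such that $\sigma x_\theta\cong x_\theta$
if and only if $\sigma(\theta)=\theta$.
\end{proposition}

\begin{proof}
The quiver has two vertices. The unknowns are
\begin{gather*}
z,\lambda\in\End(H_0),\qquad s,h,d\in\End(H_1),\\
v,u,w\in\Hom(H_0,H_1),\qquad t\in\Hom(H_1,H_0),
\end{gather*}
and the equations are
\begin{gather}
hv=0,\qquad hs=sh+s,\label{eq:s1}\\
3(hd-dh)+d^3=d,\label{eq:s2}\\
u=v+su,\label{eq:s3}\\
th=\lambda t,\qquad tu=1,\label{eq:s4}\\
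w=v+s\big(d^2w+(1-d^2)wz+du\big),\qquad tw=0.\label{eq:s5}
\end{gather}
The equations (\ref{eq:s1}) give $H_1$ a rigid basis, and $d$ stores a
list of instructions on its diagonal. The vector $w$ carries out these
instructions to evaluate a polynomial at $z$.

Let $g\in\ZZ[Y]$ be the minimal polynomial of $\theta$. Since $g$ is
monic, Horner's rule obtains it from $1$ by repeatedly multiplying by $Y$
or adding $\pm1$. So there are numbers $d_0,\ldots,d_{N-1}\in\{0,1,-1\}$
and polynomials $g_0=1,g_1,\ldots,g_{N-1}=g$ with
\begin{equation}
g_{j+1}=\begin{cases} Yg_j&\hbox{if } d_j=0,\\
g_j+d_j&\hbox{if } d_j=\pm1,\end{cases}
\qquad 0\leq j<N-1.
\end{equation}
Take $H_0=\CC$, and let $H_1$ have a basis $e_0,\ldots,e_{N-1}$. With the
convention $e_N=0$, define $x_\theta$ by
\begin{gather*}
v=e_0,\qquad se_j=e_{j+1},\qquad he_j=je_j,\qquad de_j=d_je_j,\qquad
u=\sum_je_j,\\
t=e_{N-1}^*,\qquad \lambda=N-1,\qquad z=\theta,\qquad
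w=\sum_jg_j(\theta)e_j .
\end{gather*}
This is a solution, and its entries lie in $\QQ(\theta)$. The number $z$
depends only on the isomorphism class of the solution, because
$\dim H_0=1$. This proves the statement about $\sigma$. Since $v$ is a
cyclic vector for $s$, we also have $\End(x_\theta)=\CC$.

The open subset of $\Rep$ on which $v$ is cyclic for $s$ is isomorphic to
$\GL(H_1)\times\Sigma$. Here $\Sigma$ is the affine space defined by
$v=e_0$ and $se_j=e_{j+1}$ for $j<N-1$. Its coordinates are $c=se_{N-1}$
and $h,d,u,t,\lambda,w,z$. The dimension of $\Sigma$ and the number of
scalar equations are both equal to $2N^2+4N+2$. It remains to show that
the linearized equations at $x_\theta$ have no non-zero solution tangent
to $\Sigma$. Indeed, $f|_\Sigma$ is then \'etale at $x_\theta$, which
gives both the surjectivity of the derivative and the openness of the
orbit. We denote variations by dots, and take the equations in order.

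The equations (\ref{eq:s1}) give $\dot he_0=0$ and
$\dot he_{j+1}=s\dot he_j$ for $j<N-1$, so $\dot h=0$. The second of them,
applied to $e_{N-1}$, now reads $(h-N)\dot c=0$. Hence $\dot c=0$, that
is, $\dot s=0$.

The $(i,j)$ entry of (\ref{eq:s2}) gives
\begin{equation}
\big(3(i-j)+d_i^2+d_id_j+d_j^2-1\big)\,\dot d_{ij}=0 .
\end{equation}
The number $d_i^2+d_id_j+d_j^2-1$ belongs to $\{-1,0,2\}$, and it is not
zero when $i=j$. So the coefficient never vanishes, and $\dot d=0$.

The equation (\ref{eq:s3}) gives $(1-s)\dot u=0$, so $\dot u=0$. From
(\ref{eq:s4}) we get $\dot t(h-\lambda)=\dot\lambda t$ and $\dot tu=0$.
Applying the first relation to $e_{N-1}$ shows that $\dot\lambda=0$. Then
$\dot t$ is a multiple of $t$, and the second relation forces $\dot t=0$.

Finally, the first equation in (\ref{eq:s5}) gives
$\dot w=\sum_jg_j'(\theta)\,\dot z\,e_j$, and the second one gives
$g'(\theta)\dot z=0$. The root $\theta$ of $g$ is simple, so $\dot z=0$
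and $\dot w=0$.
\end{proof}

\subsection{Configurations}

Let $\Gamma$ be a finite bipartite graph, with its vertices divided into
{\bf lower} and {\bf upper} ones. A {\bf configuration} of type $\Gamma$
is a vector space $V$ with a subspace $U_a$ for each vertex $a$, such that
$U_a\subset U_b$ whenever a lower vertex $a$ is adjacent to an upper
vertex $b$. Fix $V$ and the dimensions of the subspaces. The
configurations are then the zeros of the tautological section of the
vector bundle
\begin{equation}\label{eq:bundle}
\bigoplus_{{\rm edges}\ (a,b)}\Hom(U_a,V/U_b)
\end{equation}
on a product of Grassmannians. The action of $\GL(V)$ and the derivative
of this section give a complex in degrees $0,1,2$,
\begin{equation}\label{eq:complex}
\End(V)\to\bigoplus_{{\rm vertices}\ a}\Hom(U_a,V/U_a)\to
\bigoplus_{{\rm edges}\ (a,b)}\Hom(U_a,V/U_b).
\end{equation}

\begin{definition}
A configuration is {\bf exceptional} if the section of (\ref{eq:bundle})
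vanishes transversally at it, its $\GL(V)$-orbit is open in the zero
locus, and the only endomorphisms of $V$ preserving all the $U_a$ are the
scalars. Equivalently, the cohomology of (\ref{eq:complex}) is $\CC$,
placed in degree zero.
\end{definition}

Let $\Ua$ be an invariant open set of configurations along which the
section vanishes transversally. We describe three ways to add a vertex to
$\Gamma$.

\begin{itemize}
\item {\bf Join.} Let $a_1,\ldots,a_r$ be lower vertices whose subspaces
are linearly independent at each point of $\Ua$. Add an upper vertex $b$
adjacent to them, with $\dim U_b=\sum\dim U_{a_i}$. Then necessarily
$U_b=\bigoplus U_{a_i}$.
\item {\bf Meet.} Let $b_1,\ldots,b_r$ be upper vertices such that
$V\to\bigoplus V/U_{b_i}$ is surjective at each point of $\Ua$. Add a
lower vertex $a$ adjacent to them, with $\dim V/U_a=\sum\dim V/U_{b_i}$.
Then necessarily $U_a=\bigcap U_{b_i}$.
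\item {\bf Choice.} Add a lower vertex $a$ adjacent to a single upper
vertex $b$. Then $U_a$ varies freely in a Grassmannian of subspaces of
$U_b$.
\end{itemize}
Up to sign, the derivatives of the new equations in the direction of the
new Grassmannian are, respectively, the natural maps
\begin{gather*}
\Hom(U_b,V/U_b)\to\bigoplus_i\Hom(U_{a_i},V/U_b),\\
\Hom(U_a,V/U_a)\to\bigoplus_i\Hom(U_a,V/U_{b_i}),\\
\Hom(U_a,V/U_a)\to\Hom(U_a,V/U_b).
\end{gather*}
The first two are bijective and the third is surjective. So all three
operations preserve transversality, and after a join or a meet the
configurations lying over $\Ua$ map isomorphically onto $\Ua$.

\begin{example}\label{ex:MK}
The M\"obius--Kantor configuration consists of eight points $p_i\in\PP^2$,
$i\in\ZZ/8$, and eight lines through the triples $p_i,p_{i+1},p_{i+3}$. We
start with the projective frame
\[
p_0=(1:0:0),\quad p_2=(0:1:0),\quad p_4=(0:0:1),\quad p_6=(1:1:1),
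\]
and choose $p_1=(0:1:a)$ on the line $p_2p_4$. Joins and meets give
\begin{gather*}
p_3=p_0p_1\cap p_4p_6=(1:1:a),\qquad p_5=p_2p_3\cap p_6p_0=(1:a:a),\\
p_7=p_4p_5\cap p_0p_2=(1:a:0).
\end{gather*}
The only incidence left is that $p_1$ lies on $p_6p_7$, and it reads
$a^2-a+1=0$. The roots are simple. We obtain two exceptional
configurations, which are not isomorphic and are exchanged by the
non-trivial automorphism of $\QQ(\sqrt{-3})$.
\end{example}

\begin{proposition}\label{prop:config}
For each system there are a bipartite graph $\Gamma$ and a map
$x\mapsto U(x)$ from solutions to configurations of type $\Gamma$, with
the following properties.
\begin{enumerate}
\item $U(x)\cong U(x')$ if and only if $x\cong x'$.
\item $U(\sigma x)\cong\sigma U(x)$ for all $\sigma\in\Aut(\CC)$.
\item If $x$ is exceptional, then so is $U(x)$.
\end{enumerate}
\end{proposition}

The graph $\Gamma$ does not depend on the dimensions of the spaces $H_v$.

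\begin{proof}
Add to the system an unknown $\epsilon_v\in\End(H_v)$ and an equation
$\epsilon_v+1=0$ for each vertex $v$, and use the $\epsilon_v$ in place of
the minus signs in the other equations. This changes neither the solutions
nor their exceptionality. We may therefore assume that each $f_e$ is a sum
of paths. The sum can be taken non-empty, by adding $\epsilon_v+1$ times a
path if necessary.

Let $V=\bigoplus_\alpha H_\alpha$ be the sum of four copies of each $H_v$,
indexed by $\alpha=(v,i)$, $1\leq i\leq4$. For $\alpha\neq\beta$ and
$y\in\Hom(H_\alpha,H_\beta)$, put
\begin{equation}
\Lambda_{\alpha\beta}(y)=\{\xi-y\xi:\xi\in H_\alpha\},\qquad
K_\beta=\bigoplus_{\delta\neq\beta}H_\delta .
\end{equation}

We begin with one lower vertex for each $H_\alpha$, and with the open set
of configurations in which these subspaces form a direct sum decomposition
of $V$. By joins, we add upper vertices for all the subspaces
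$H_\alpha\oplus H_\beta$ and $K_\beta$. A choice of a subspace of
dimension $\dim H_\alpha$ in $H_\alpha\oplus H_\beta$, restricted to the
open set of subspaces of the form $\Lambda_{\alpha\beta}(y)$, introduces a
free variable $y$. We make such a choice for each pair $\alpha=(v,1)$,
$\beta=(v,i)$ with $i>1$, and ask that $y$ be invertible. These variables
can be normalized to the identity by the group $\prod_\alpha\GL(H_\alpha)$,
which leaves the diagonal subgroup $\prod_v\GL(H_v)$. We make one more
choice for each arrow $v\to v'$ of the quiver, with $\alpha=(v,1)$ and
$\beta=(v',2)$. At this stage we have an invariant open set of
configurations
\begin{equation}\label{eq:U}
\Ua\cong\GL(V)\times^{\prod_v\GL(H_v)}\Rep ,
\end{equation}
along which the section vanishes transversally.

Let $p$ be a sum of paths from $v$ to $v'$, and let $\alpha\neq\beta$ be
copies of $v$ and $v'$. We say that $p$ is \emph{available} at
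$(\alpha,\beta)$ if a lower vertex with the subspace
$\Lambda_{\alpha\beta}(p(x))$, $x\in\Rep$, can be added by a sequence of
joins and meets that does not depend on the dimensions. Each arrow is
available at one pair. The identity is available at $((v,1),(v,i))$, and
also at $((v,i),(v,1))$, since
$\Lambda_{\alpha\beta}(1)=\Lambda_{\beta\alpha}(1)$.

We claim the following. Let $\alpha,\beta_1,\ldots,\beta_r,\gamma$ be
distinct. If $p_i$ is available at $(\alpha,\beta_i)$ and $q_i$ is
available at $(\beta_i,\gamma)$ for each $i$, then $\sum_iq_ip_i$ is
available at $(\alpha,\gamma)$. To see this, first form the joins
\[
B_i=\Lambda_{\alpha\beta_i}(p_i)\oplus
\bigoplus_{\delta\neq\alpha,\beta_i}H_\delta
=\{\xi\in V:\xi_{\beta_i}+p_i\xi_\alpha=0\}.
\]
The equations of the $B_i$ and of the $K_\delta$ with
$\delta\notin\{\alpha,\beta_1,\ldots,\beta_r\}$ are independent. The meet
of these subspaces is
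\[
A=\Big\{\xi-\sum_ip_i\xi:\xi\in H_\alpha\Big\}.
\]
The sum $B=A+\sum_i\Lambda_{\beta_i\gamma}(q_i)$ is direct, and it
projects isomorphically onto $H_\alpha\oplus\bigoplus_iH_{\beta_i}$. So we
may add $B$ by a join, and then form the meet of
$B,K_{\beta_1},\ldots,K_{\beta_r}$. A vector
$\xi-\sum p_i\xi+\sum(\eta_i-q_i\eta_i)$ of $B$ lies in all the
$K_{\beta_i}$ exactly when $\eta_i=p_i\xi$ for all $i$. The meet is thus
$\Lambda_{\alpha\gamma}(\sum q_ip_i)$, as claimed.

The claim with $r=1$ shows that the identity is available between any two
copies of a vertex. Composing with identities, we can change one of the
indices $\alpha,\beta$ at a time. Hence a sum of paths that is available
at one pair is available at every pair of distinct copies of its source
and target. The case $r=1$ now shows that products of available elements
are available. The case $r=2$, $q_1=q_2=1$, for which four copies suffice,
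does the same for sums. So every $f_e$ is available.

For each equation we add a new lower vertex with the subspace
$\Lambda_{\alpha\beta}(f_e(x))$, for some pair $(\alpha,\beta)$. This does
not change (\ref{eq:U}). To finish the construction of $\Gamma$, we
connect this vertex to the upper vertex $K_\beta$ by one more edge. The
section attached to that edge is
\[
H_\alpha\cong\Lambda_{\alpha\beta}(f_e(x))\to V/K_\beta\cong H_\beta,
\]
which is the map $-f_e(x)$. The configurations of type $\Gamma$ lying over
$\Ua$ therefore form the scheme
$\GL(V)\times^{\prod\GL(H_v)}f^{-1}(0)$, and we let $U(x)$ be the point
given by $x$. Properties 1 and 2 are clear. If the derivative of $f$ is
surjective at $x$, then the whole section is transversal at $U(x)$. Open
orbits correspond to open orbits. An endomorphism of $V$ preserving all
the subspaces preserves each $H_\alpha$, acts in the same way on the four
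copies of $H_v$, and commutes with the arrows. It is therefore an
endomorphism of $x$. This proves property 3.
\end{proof}

\subsection{Representations of Subposets of $\ZZ^4$}

A representation of a finite poset $\Pi$ is a functor from $\Pi$ to vector
spaces. We write $\Der(\Pi)$ for the bounded derived category of
representations. An object $R$ is {\bf exceptional} if
$\RHom(R,R)=\CC$.

Let $\Pi(\Gamma)$ be the poset whose elements are the edges of $\Gamma$,
the vertices of $\Gamma$, and a largest element $\infty$. An edge is
smaller than its two ends. A configuration $U$ gives a representation
$R(U)$, in which all maps are inclusions:
\begin{equation}
R_\infty=V,\qquad R_a=U_a\ \hbox{for a vertex $a$},\qquad
R_e=U_a\ \hbox{for an edge $e=(a,b)$}.
\end{equation}
In the last formula $a$ is the lower end of $e$. Two configurations are
isomorphic if and only if their representations are.

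\begin{lemma}\label{lemma:poset}
\
\begin{enumerate}
\item For any representations $R,R'$ of $\Pi(\Gamma)$ and $i>2$, we have
$\Ext^i(R,R')=0$.
\item If $U$ is exceptional, then so is $R(U)$.
\item If $L\geq1$ and $\Gamma$ has at most $L+1$ vertices of each kind,
then $\Pi(\Gamma)$ is isomorphic to a subposet of $\{0,\ldots,L\}^4$ with
the product order.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\RHom(R,R')$ is computed by the reduced bar complex. Its term
in degree $i$ is the sum of the spaces $\Hom(R_{q_0},R'_{q_i})$ over the
chains $q_0<\ldots<q_i$. There are no chains with $i>2$, which proves part
1.

For each edge $e=(a,b)$ we can cancel the term of the chain $e<\infty$
against that of $e<a<\infty$. For $R=R'=R(U)$, this leaves the usual
complex of a quiver with one commutativity relation for each edge,
\begin{align*}
C^0&=\End(V)\oplus\bigoplus_a\End(U_a)\oplus\bigoplus_e\End(R_e),\\
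C^1&=\bigoplus_a\Hom(U_a,V)\oplus
\bigoplus_{e=(a,b)}\big(\Hom(R_e,U_a)\oplus\Hom(R_e,U_b)\big),\\
C^2&=\bigoplus_e\Hom(R_e,V).
\end{align*}
We obtain a subcomplex by omitting $\End(V)$, replacing $\Hom(U_a,V)$ with
$\End(U_a)$, and replacing $\Hom(R_e,V)$ with $\Hom(R_e,U_b)$. Its
differentials include the isomorphisms
\[
\End(U_a)\to\End(U_a),\quad \End(R_e)\to\Hom(R_e,U_a),\quad
\Hom(R_e,U_b)\to\Hom(R_e,U_b).
\]
So its first differential is injective and its second one is surjective.
Its Euler characteristic is zero, hence it is acyclic. The quotient
complex is (\ref{eq:complex}), which proves part 2.

For part 3, label the lower vertices by distinct numbers
$i\in\{0,\ldots,L\}$, and the upper vertices by distinct numbers $j$ in
the same range. The embedding is
\begin{gather*}
(i,j)\mapsto(i,L-i,j,L-j),\qquad i\mapsto(i,L-i,L,L),\\
j\mapsto(L,L,j,L-j),\qquad \infty\mapsto(L,L,L,L).
\end{gather*}
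It induces the given order, because the points $(i,L-i)$ of $\ZZ^2$ are
pairwise incomparable and smaller than $(L,L)$.
\end{proof}

Combining this lemma with propositions \ref{prop:system} and
\ref{prop:config}, we arrive at the following.

\begin{thm}\label{thm:poset}
There are an integer $L$ and a subposet $\Pi\subset\{0,\ldots,L\}^4$ of
global dimension at most two with the following property. For each
algebraic integer $\theta$, the poset $\Pi$ has an exceptional
representation $R_\theta$ such that $\sigma R_\theta\cong R_\theta$ if and
only if $\sigma(\theta)=\theta$.
\end{thm}

\section{Automorphisms of Derived Categories \\ beyond Monodromy}
\label{sec:main}

We now realize the representations $R_\theta$ as complexes of sheaves. For
an element $q$ of a finite poset $\Pi$, let $P_q$ be the projective
representation equal to $\CC$ at the elements $q'\geq q$ and to zero
elsewhere. These objects generate $\Der(\Pi)$. The complex
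$\RHom(P_q,P_{q'})$ is $\CC$ if $q'\leq q$, and zero otherwise.

\subsection{The Local Case}

\begin{proposition}\label{prop:local}
Let $\Pi$ be a subposet of $\{0,\ldots,L\}^4$, let $n\geq5$ and
$k\geq L+2$, and let $X$ be a phase of a $k$-large polytope of dimension
$n-1$. There is an exact functor $\Psi:\Der(\Pi)\to\Der(X)$, defined over
$\QQ$, whose values have proper support and satisfy
\begin{equation}\label{eq:double}
\Ext^i(\Psi R,\Psi R')\cong\Ext^i(R,R')\oplus\Ext^{n-i}(R',R)^*.
\end{equation}
The functor $\Psi$ acts on morphisms as the inclusion of the first
summand.
\end{proposition}

\begin{proof}
By proposition \ref{prop:phases} and lemma \ref{lemma:chart}, it is enough
to construct such a functor with values in complexes on $[\CC^n/G_k]$
supported at the origin. These extend by zero to the phase that contains
this chart.

Regard $\Pi$ as a subposet of the box
$B=\{0,\ldots,L\}^4\times\{0\}^{n-4}\subset\ZZ^n$. Sending each $P_q$ to
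the projective representation of $B$ attached to $q$ defines a fully
faithful functor $\Der(\Pi)\to\Der(B)$.

Let $S=\CC[x_1,\ldots,x_n]$ with its $\ZZ^n$-grading. A representation of
$B$ is the same as a graded $S$-module whose non-zero components have
degrees in $B$. We check that $\Der(B)$ embeds fully faithfully in the
derived category of graded modules. Let $\ell$ be the largest element of
$B$. For $q\in B$, the module $P_q$ is the quotient of the free module on
a generator of degree $q$ by the regular sequence $x_i^{\ell_i-q_i+1}$,
$1\leq i\leq n$. All the other generators of its Koszul resolution have
degrees outside $B$. Hence $\RHom_{\rm gr}(P_q,R)=R_q$ for each
representation $R$ of $B$, as required.

Coherent sheaves on $[\CC^n/G_k]$ are finitely generated $S$-modules
graded by $\ZZ^n/M$, with $M$ as in (\ref{eq:M}). We define $\Psi$ by
reducing the grading modulo $M$. Write $R'\langle m\rangle$ for the
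complex obtained from $R'$ by adding $m$ to all degrees. Then
\begin{equation}\label{eq:sum}
\Ext^i(\Psi R,\Psi R')=\bigoplus_{m\in M}
\Ext^i_{\rm gr}(R,R'\langle m\rangle).
\end{equation}
The Koszul complex shows that the simple modules in degrees $a$ and $b$
satisfy $\RHom_{\rm gr}(\CC_a,\CC_b)=0$ unless $b-a\in\{0,1\}^n$. So a
vector $m$ can contribute to (\ref{eq:sum}) only if $b+m-a\in\{0,1\}^n$
for some $a,b\in B$. This implies that $-L\leq m_i\leq L+1$ for all $i$.
Since $n\geq5$, it also implies that $m_n\in\{0,1\}$. Therefore
$|m_i-m_n|\leq L+1<k$. The coordinates of a vector in $M$ are all
congruent modulo $k$, so $m=0$ or $m=\kappa$.

The term $m=0$ is $\Ext^i(R,R')$. The canonical module of $S$ is
$S\langle\kappa\rangle$, so Serre duality for modules of finite length
identifies the term $m=\kappa$ with $\Ext^{n-i}(R',R)^*$.
\end{proof}

\begin{thm}\label{thm:local}
There is an integer $k$ such that the following holds for every $n\geq5$
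and every phase $X$ of a $k$-large polytope of dimension $n-1$.
\begin{enumerate}
\item Every number field $K\subset\CC$ is the field of moduli of a
spherical object of $\Der(X)$. If $K\neq\QQ$, the twist along this object
is not in $H(X)$.
\item The group $\Aut\Der(X)$ is not generated by $H(X)$ and a finite set.
In particular, $H(X)$ has infinite index, and $\Aut\Der(X)$ acts on
$\Sph(X)$ through a group that is not finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Pi$ and $L$ from theorem \ref{thm:poset}, and put $k=L+2$ and
$E_\theta=\Psi(R_\theta)$. By (\ref{eq:double}), the object $E_\theta$ is
spherical. For representations $R,R'$ of $\Pi$ we have $\Ext^n(R',R)=0$,
so $\Psi$ is bijective on $\Hom(R,R')$. Consequently $\Psi R\cong\Psi R'$
if and only if $R\cong R'$. As $\Psi$ is defined over $\QQ$, we have
$\sigma E_\theta\cong\Psi(\sigma R_\theta)$, and (\ref{eq:moduli})
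follows. The field of moduli of $E_\theta$ is thus $\QQ(\theta)$, and
every number field has this form. The remaining statements are given by
proposition \ref{prop:reduction}.
\end{proof}

\begin{example}
The simplex $k\Delta$ has a regular unimodular triangulation \cite{KKMS}.
The corresponding phase is a smooth variety, and it is a projective
crepant resolution of $\CC^n/G_k=\{y_1\cdots y_n=w^k\}$. The graph of
example \ref{ex:MK} has eight vertices of each kind, so for this graph we
may take $L=7$ and $k=9$. The proof above then shows that every projective
toric crepant resolution of $y_1y_2y_3y_4y_5=w^9$ carries a spherical
object with field of moduli $\QQ(\sqrt{-3})$, whose twist is not in
$H(X)$.
\end{example}

We can restate the theorem on the mirror side. For a semiprojective toric
Deligne--Mumford stack $X$ over any field, $\Der(X)$ is equivalent to the
derived partially wrapped Fukaya category of $T^*T^n$ with the stop
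determined by the fan of $X$ (theorem A.3 in \cite{BHH}). We take this
equivalence over $\QQ$ and extend scalars to $\CC$.

\begin{corollary}\label{cor:mirror}
Let $X$ be as in theorem \ref{thm:local}, and let $\theta\notin\QQ$. The
spherical object of the Fukaya category that corresponds to $E_\theta$ is
not isomorphic to an exact Lagrangian sphere. The twist along it is not a
composition of shifts, of functors induced by graded exact
symplectomorphisms or by loops of stops, and of automorphisms acting
trivially on spherical objects.
\end{corollary}

\begin{proof}
Exact Floer theory counts discs with integer coefficients. So the functors
induced by symplectomorphisms and by loops of stops are defined over
$\QQ$, and all the compositions in the statement commute with conjugation
on spherical objects. The twist $T_{E_\theta}$ does not. A Lagrangian
sphere is simply connected, so it carries only trivial local systems and
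is defined over $\QQ$. The object $E_\theta$ is not.
\end{proof}

\subsection{The Compact Case}

Let $\Pi$ be the poset of theorem \ref{thm:poset}, and let ${\mathbb F}_1$
be the blow-up of $\PP^2$ at a torus fixed point. Consider
\begin{equation}
Z=\prod_{r\in\Pi}{\mathbb F}_1\times Z',
\end{equation}
where $Z'$ is a point or any smooth toric Fano variety. Then $Z$ is a
smooth toric Fano variety. Its smooth anticanonical divisors $W$ are
Calabi--Yau manifolds to which Batyrev's mirror construction applies, and
all large dimensions occur in this way. We take $F$ to be the field
generated by the coefficients of an equation of $W$.

\begin{thm}\label{thm:compact}
For every smooth anticanonical divisor $W\subset Z$ and every algebraic
integer $\theta$, there is a spherical object of $\Der(W)$ with field of
moduli $F(\theta)$. The group $\Aut\Der(W)$ is not generated by $H(W)$ and
a finite set. In particular, the automorphisms with kernels defined over
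$F$ form a subgroup of infinite index.
\end{thm}

\begin{proof}
The exceptional curve $C\subset{\mathbb F}_1$ satisfies
$H^*(\Oa(C))=\CC$ and $H^*(\Oa(-C))=0$. Let $C_r$ be its preimage under
the projection of $Z$ to the factor $r\in\Pi$, and put
\begin{equation}
\La_q=\Oa\Big(\sum_{r\geq q}C_r\Big),\qquad q\in\Pi .
\end{equation}
By the K\"unneth formula, $\RHom(\La_q,\La_{q'})$ is spanned by the
natural inclusion if $q'\leq q$, and it is zero otherwise. So
$P_q\mapsto\La_q$ defines a fully faithful functor $\Der(\Pi)\to\Der(Z)$,
defined over $\QQ$. We use it to view representations of $\Pi$ as objects
of $\Der(Z)$.

Let $n=\dim W$. The poset $\Pi$ has at least two elements, so $n\geq3$.
The resolution $\omega_Z\to\Oa_Z$ of $\Oa_W$ and Serre duality on $Z$ give
an exact sequence
\[
\Ext^{n+1-i}(R',R)^*\to\Ext^i(R,R')\to\Ext^i_W(R|_W,R'|_W)\to
\Ext^{n-i}(R',R)^*\to\Ext^{i+1}(R,R').
\]
For $R=R'=R_\theta$, it shows that $E_\theta=R_\theta|_W$ is spherical.
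For $i=0$, it shows that restriction to $W$ is bijective on $\Hom(R,R')$
for all representations $R,R'$, because $\Pi$ has global dimension at most
two. Restriction commutes with $\Aut(\CC/F)$. Hence (\ref{eq:moduli})
holds, and proposition \ref{prop:reduction} ends the proof.
\end{proof}

\end{document}
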